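\documentclass[preprint,12pt,nopreprintline]{elsarticle}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\biboptions{numbers,sort&compress}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\begin{frontmatter}

\title{Well-ordered corrections and the ball fixed point property in \texorpdfstring{$C(K)$}{C(K)}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Barroso's theorem that the compact Hausdorff spaces $K$ for which $C(K)$ has the ball fixed point property are precisely the extremally disconnected ones. For each open set $U\subseteq K$, one explicit supremum defines a nonexpansive self-map of the unit ball which changes functions only on $U$ and whose fixed points equal $1$ there. If $\overline U$ is not open, two such maps combine into a map without fixed points. The construction needs only Urysohn's lemma and an arbitrary well-ordering of $U$. It is the same for every $K$ and involves no $F$-spaces, Boolean algebras, measures, or transfinite recursion.
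\end{abstract}

\end{frontmatter}

\section{Introduction}
\label{sec:intro}

Whether nonexpansive self-maps of the unit ball of $C(K)$ must have fixed points depends on the topology of $K$: they must for $\ell_\infty=C(\beta\mathbb N)$, and they need not for the space of convergent sequences. Here a map $T$ between subsets of normed spaces is \emph{nonexpansive} if
\[
 \|Tf-Tg\|\le\|f-g\|
\]
for all $f,g$ in its domain. Barroso \cite{Barroso} recently determined the exact topological condition. The purpose of this paper is to give an elementary proof of his theorem.

In what follows, $K$ is a compact Hausdorff space, $C(K)$ consists of the continuous real functions on $K$ with the supremum norm, and $B$ is its closed unit ball. Functions are ordered pointwise, and $r^+=\max\{r,0\}$. All arguments take place in ZFC.

\subsection{The problem and the main result}

\begin{definition}
A Banach space has the \emph{ball fixed point property} (BFPP) if each nonexpansive self-map of its closed unit ball fixes some point.
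\end{definition}

The space $K$ is \emph{extremally disconnected} when its open sets have open closures. Avil\'es, Jap\'on, Lennard, Mart\'inez-Cervantes, and Stawski \cite[Corollary~2.4]{AJLCS} noted that this condition implies the BFPP for $C(K)$, by a theorem of Baillon \cite{Baillon} which extends results of Sine \cite{Sine} and Soardi \cite{Soardi}. They asked whether it is also necessary. In that direction they showed that the BFPP forces $K$ to be an $F$-space, and that some $F$-spaces fail it. Their examples include $\beta\mathbb N\setminus\mathbb N$ under the continuum hypothesis, an assumption weakened in \cite{AR}. The full answer is \cite[Theorem~1.1]{Barroso}.

\begin{theorem}[Barroso]
\label{thm:main}
Let $K$ be any compact Hausdorff space. Then $C(K)$ has the BFPP if and only if $K$ is extremally disconnected.
\end{theorem}

The difficult implication is the necessity of extremal disconnectedness. Our whole proof of it consists of Proposition~\ref{prop:correction} and Theorem~\ref{thm:free}.

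\subsection{From transfinite propagation to a single supremum}

The proof in \cite{Barroso} first reduces to $F$-spaces by means of \cite[Theorem~3.2]{AJLCS}. It then constructs two increasing transfinite families in $C(K)$, from a Boolean gap if $K$ is zero-dimensional and by recursion otherwise. The deficits of a function along these families are recorded and shifted, and a new continuous function is built from them by positive operators on ordinal $C_0$-spaces. DiPaulo \cite{DiPaulo} uses the same operators, with one increasing family, for the space of functions vanishing at a given point.

We keep one idea from that proof. The numbers $d_x(f)$ below are a version of Barroso's delayed deficits, and the least-index argument applied to them corresponds to \cite[Lemma~3.1(1)]{Barroso}. Both have a precursor in the transfinite shift of \cite[Theorem~4.1]{AJLCS}. Our formula was also suggested by two classical devices. Davis \cite{Davis}, in her converse to Tarski's fixed point theorem, moves an element of a lattice according to the first term of a transfinite sequence that it fails to dominate. McShane \cite{McShane} obtains Lipschitz functions by subtracting distances inside a supremum.

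The new step is to correct the given function instead of rebuilding it. The norms of the corrections are the jumps of a bounded increasing family of real numbers, so only finitely many exceed any given $\varepsilon>0$. Their supremum is therefore continuous, whatever test functions are used and however they are well-ordered. This removes the need for increasing families in $C(K)$, for the synthesis operators, and for any distinction of cases.

Section~\ref{sec:correction} contains the construction. Section~\ref{sec:characterization} deduces the fixed-point-free map, recalls the proof of the classical implication, and notes some consequences.

\section{Nonexpansive correction on an open set}
\label{sec:correction}

We shall use the fact that a pointwise supremum of real-valued $1$-Lipschitz functions, if finite, is again $1$-Lipschitz.

\begin{proposition}[Correction map]
\label{prop:correction}
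For every open set $U\subseteq K$ there is a nonexpansive map $S_U:B\to B$ such that, for all $f\in B$,
\begin{enumerate}[label=\textup{(\alph*)}]
 \item $S_Uf=f$ on $K\setminus U$;
 \item if $S_Uf=f$, then $f=1$ on $U$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $U$ is empty, take the identity. Otherwise fix a well-ordering $\prec$ of $U$. For each $x\in U$, Urysohn's lemma gives $g_x\in B$ with $g_x(x)=1$ and $g_x=-1$ on $K\setminus U$. For $f\in B$, define numbers in $[0,2]$ by
\[
 e_x(f)=\|(g_x-f)^+\|,\qquad d_x(f)=\sup_{y\prec x}e_y(f),
\]
where $\sup\varnothing=0$, and put
\begin{equation}
 (S_Uf)(t)=\sup_{x\in U}\,\max\bigl\{f(t),\ g_x(t)-d_x(f)\bigr\}
 \qquad(t\in K).
 \label{eq:S}
\end{equation}
Then $-1\le f\le S_Uf\le1$. For $t\notin U$ we have $g_x(t)-d_x(f)\le-1\le f(t)$, which proves~(a).

\smallskip\noindent
\emph{Nonexpansiveness.} Each $e_x$ is a $1$-Lipschitz function of $f$. Hence so is each $d_x$, and by \eqref{eq:S} so is $f\mapsto(S_Uf)(t)$ for every $t\in K$.

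\smallskip\noindent
\emph{Continuity of $S_Uf$.} Fix $f\in B$ and let $h_x=(g_x-f-d_x(f))^+\in C(K)$. By \eqref{eq:S}, and because $d_x(f)\ge0$,
\begin{equation}
 S_Uf=f+\sup_{x\in U}h_x,\qquad
 \|h_x\|=\bigl(e_x(f)-d_x(f)\bigr)^+,
 \label{eq:jumps}
\end{equation}
the supremum being pointwise. Given $\varepsilon>0$, let $F=\{x\in U:\|h_x\|>\varepsilon\}$. If $y\prec x$ both belong to $F$, then
\[
 e_x(f)>d_x(f)+\varepsilon\ge e_y(f)+\varepsilon.
\]
The numbers $e_x(f)$, $x\in F$, thus lie in $[0,2]$ and are more than $\varepsilon$ apart, so $F$ is finite. The function $\sup_{x\in F}h_x$ is therefore continuous, and it differs from $\sup_{x\in U}h_x$ by at most $\varepsilon$ everywhere. Hence $S_Uf$ is a uniform limit of continuous functions, and $S_Uf\in B$.

\smallskip\noindent
\emph{Fixed points.} Suppose that $S_Uf=f$. By \eqref{eq:jumps}, $e_x(f)\le d_x(f)$ for all $x\in U$. If some $e_x(f)$ were positive, the least such $x$ would have $d_x(f)=0$, a contradiction. So $f\ge g_x$ for every $x\in U$, and evaluation at $x$ gives $f(x)=1$. This proves~(b).
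\end{proof}

\begin{remark}
For $K=\mathbb N\cup\{\infty\}$, take $U=\mathbb N$ with its usual order and $g_n=2\cdot\mathbf 1_{\{n\}}-1$. Then \eqref{eq:S} reads
\[
 (S_Uf)(1)=1,\qquad
 (S_Uf)(n)=\max\Bigl\{f(n),\ \min_{m<n}f(m)\Bigr\}\quad(n\ge2).
\]
This map takes the place of the familiar shift $f\mapsto(1,f(1),f(2),\dots)$.
\end{remark}

\section{A fixed-point-free map and the BFPP characterization}
\label{sec:characterization}

\subsection{Two corrections in opposite directions}

We now raise a function on an open set and lower it outside the closure of that set.

\begin{theorem}[A map without fixed points]
\label{thm:free}
Let $U\subseteq K$ be an open set whose closure is not open, and let $V=K\setminus\overline U$. Then
\[
 Tf=-S_V(-S_Uf)
\]
defines a nonexpansive map $T:B\to B$ with no fixed point.
\end{theorem}

\begin{proof}
The map $T$ is a composition of nonexpansive self-maps of $B$. Suppose that $Tf=f$ and put $g=S_Uf$, so that $S_V(-g)=-f$. By Proposition~\ref{prop:correction}(a), the functions $f$ and $g$ agree outside $U$ and also outside $V$. Since $U\cap V=\varnothing$, they agree everywhere. Thus $S_Uf=f$ and $S_V(-f)=-f$. By Proposition~\ref{prop:correction}(b), $f=1$ on $U$, hence on $\overline U$, while $f=-1$ on $V$. So $\overline U=\{f>0\}$ is open, contrary to the hypothesis.
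\end{proof}

\subsection{The extremally disconnected case}

The remaining implication is \cite[Corollary~2.4]{AJLCS}, which \cite{Barroso} quotes without proof. For completeness we include the standard argument by minimal invariant sets; compare \cite{Kirk,Sine,Soardi,Baillon}. It uses the Nakano--Stone theorem: if $K$ is extremally disconnected, then every nonempty order bounded set $A\subseteq C(K)$ has a least upper bound $\bigvee A$ and a greatest lower bound $\bigwedge A$ in $C(K)$; see \cite[Proposition~II.7.7]{Schaefer}.

\begin{proposition}[The classical implication]
\label{prop:classical}
If $K$ is extremally disconnected, then every nonexpansive map $T:B\to B$ has a fixed point.
\end{proposition}

\begin{proof}
By an interval we mean a set $[a,b]=\{f\in B:a\le f\le b\}$ with $a\le b$ in $B$. The ball is a $T$-invariant interval, and the intersection of a chain of intervals $[a_i,b_i]$ is the interval $[\bigvee_i a_i,\bigwedge_i b_i]$. Zorn's lemma therefore gives a minimal $T$-invariant interval $I=[a,b]$. The interval $[\bigwedge T(I),\bigvee T(I)]$ contains $T(I)$ and lies in $I$, so it is invariant. Hence $a=\bigwedge T(I)$ and $b=\bigvee T(I)$.

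Let $r=\|b-a\|/2$ and $J=\{f\in I:b-r\le f\le a+r\}$. This is an interval containing $(a+b)/2$. If $f\in J$ and $g\in I$, then $\|f-g\|\le r$, and so
\[
 Tf-r\le Tg\le Tf+r.
\]
As $g\in I$ is arbitrary, $Tf-r\le a$ and $b\le Tf+r$; that is, $Tf\in J$. Minimality gives $J=I$, whence $b\le a+r$ and $2r\le r$. Thus $I=\{a\}$ and $Ta=a$.
\end{proof}

\subsection{The characterization and its consequences}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $K$ is extremally disconnected, apply Proposition~\ref{prop:classical}. If it is not, some open set has a closure which is not open, and Theorem~\ref{thm:free} shows that $C(K)$ fails the BFPP.
\end{proof}

A single correction map also gives \cite[Theorem~2.1]{DiPaulo}.

\begin{corollary}[DiPaulo]
If $p\in K$ is not isolated, then $\{f\in C(K):f(p)=0\}$ fails the BFPP.
\end{corollary}

\begin{proof}
Apply Proposition~\ref{prop:correction} with $U=K\setminus\{p\}$. By~(a), $S_U$ preserves the unit ball of this subspace. By~(b) and the density of $U$, a fixed point would satisfy $f(p)=1$.
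\end{proof}

\begin{remark}[The factorized form]
In \cite[Theorem~5.2]{Barroso} the fixed-point-free map is presented as a product $\mathcal J\mathscr P\mathcal A$ of nonexpansive maps through a closed bounded convex set $\mathcal D\subset\ell_\infty(\kappa)$, where $\mathscr P$ is a propagator in the sense of \cite[Definition~2.3]{Barroso}. This form is not needed above, but it follows from Theorem~\ref{thm:free}. Write $K=\{t_\alpha:\alpha<\kappa\}$, with $\kappa$ uncountable and regular and with repetitions allowed. For $f,g\in B$, let $E(f,g)\in\ell_\infty(\kappa)$ equal $1+f(t_\alpha)$ at $\omega\cdot\alpha+1$, $1+g(t_\alpha)$ at $\omega\cdot\alpha+2$, and $0$ elsewhere. Then $E$ is an affine isometry for the maximum norm on $B\times B$. Let $\mathcal D$ be its range and put
\[
 \mathcal Af=E(f,0),\qquad
 \mathscr PE(f,g)=E(0,f),\qquad
 \mathcal JE(f,g)=Tg.
\]
The zeroth and successor coordinates of $\mathscr Pz$ are constants or copy the preceding coordinate of $z$. At each limit the value is $0$, which is the lower limit of the earlier coordinates of $z$. So $\mathscr P$ is a propagator, $\mathcal J\mathscr P\mathcal A=T$, and the map $\mathcal A\mathcal J\mathscr P:E(f,g)\mapsto E(Tf,0)$ has no fixed point.
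\end{remark}

\begin{remark}[Order and complex scalars]
The numbers $d_x(f)$ decrease as $f$ increases, so $S_U$ and the map $T$ of Theorem~\ref{thm:free} preserve order. Hence $K$ is extremally disconnected as soon as every \emph{order-preserving} nonexpansive self-map of $B$ has a fixed point. As in \cite[Remark~5.5]{Barroso}, the counterexample passes to the complex unit ball by taking $f\mapsto T(\operatorname{Re}f)$.
\end{remark}

\end{document}
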